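\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rk}{\mathrm{rk}}
\DeclareMathOperator{\dlog}{dlog}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Characters of logarithmic tensors]
{Characters of logarithmic tensors on braid and Dowling arrangements}
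\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the character of the reflection group on the logarithmic
tensors of every symmetry type, for all braid and Dowling arrangements.
The answer is a single plethystic inversion formula. Its alternating case
is the theorem of Stanley and Hanlon on the homology of partition and
Dowling lattices. Other cases give the character of the log canonical ring of
$\Mbar_{0,n}$, and the degree and equivariant Hilbert series of the variety
of slopes determined by $n$ points in any dimension.
\end{abstract}
\maketitle

\section*{Introduction}
Let $G$ be the group of $r$th roots of unity, and let $\A_n$ be the
arrangement in $\C^n$ defined by the linear forms $z_i$ and $z_i-gz_j$
($j<i$, $g\in G$). Its lattice of flats is the Dowling lattice $Q_n(G)$. By
\cite{brieskorn,os}, the Whitney homology of this lattice is the algebra of
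differential forms generated by the $\dlog\ell$, where $\ell$ runs over the
defining forms. The character of $G\wr S_n$ on it was found by Hanlon
\cite{hanlon}, following Stanley's work \cite{stanley} on partition
lattices. Henderson \cite{henderson} wrote the answer as one wreath product
plethysm, and obtained similar formulae for several sub-posets.

Differential forms are only one kind of tensor. For each partition
$\lambda$, the tensor products of the forms $\dlog\ell$ give a space
$T_\lambda(\A_n)$ of \textbf{logarithmic tensors} of symmetry type
$\lambda$. Whitney homology is the case where $\lambda$ is a column. For
$r=1$, two other cases have been studied, by unrelated methods. Rectangles
with $n$ rows give the log canonical ring of $\Mbar_{0,n+2}$, whose
equations were found by Keel and Tevelev \cite{kt}. Single rows give the
coordinate ring of the variety of slopes determined by $n+1$ points in the
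plane, whose Hilbert series was found by Martin \cite{martin}. More recent
work gives vanishing theorems \cite{eur,efl,liu} and non-equivariant Euler
characteristics \cite{llpp} for bundles on wonderful models. We know of no
earlier formula for the characters of the $T_\lambda$ beyond the case of
differential forms.

Our aim is to find all of these characters. We will prove that
\[ 1+\sum_{n\geq1}\sum_\lambda s_\lambda(y)\,\ch\,T_\lambda(\A_n)
=\Exp_G\circ\Bigl(\sum_{i\geq0}(-1)^ie_i(y)\,c_{i+1}\Bigr)^{[-1]}, \]
where $c_k$ records the action of the symmetric groups on the compositions
of $k$. There is a companion formula for the braid arrangement with its full
symmetric group. One consequence is that Martin's results on the degree,
Hilbert series and Cohen--Macaulay property extend from the plane to every
dimension. For tensors involving the tangent bundle, and for the groups
$G(r,r,n)$, we obtain Euler characteristics only.

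Section 1 defines the spaces $T_\lambda$ and proves the vanishing statement
that we need. Section 2 fixes the plethystic notation and states the
results. Section 3 contains the main tool, a version for coherent
cohomology of Sundaram's Whitney homology method \cite{sundaram}, valid for
any arrangement. The proofs are completed in Section 4. In Section 5 we
allow a twist by any invariant boundary divisor. This gives a recursion in
every rank for the equivariant Hodge spectrum of the Milnor fibre, which
Dimca and Lehrer \cite{dl} computed for some reflection groups of low rank.

\section{Logarithmic tensors on wonderful models}
Let $\A$ be a finite set of hyperplanes $H=\ker\ell_H$ in a complex vector
space $V$, with complement $M$. Order its lattice of flats $L$ by reverse
inclusion, and let $\A_x$ be the set of hyperplanes containing $x\in L$. We
call $\A$ \textbf{essential} if $\hat1=\{0\}$. A flat $F\neq\hat0$ is
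\textbf{irreducible} if the arrangement induced by $\A_F$ in $V/F$ is not a
product. The \textbf{wonderful model} $X$ is the closure of $M$ in
$V\times\prod_F\PP(V/F)$, where $F$ runs over the irreducible flats. We use
the following properties of this construction, for which see \cite{dp}.
\begin{enumerate}
\item $X$ is smooth, and $D=X\setminus M$ is a simple normal crossings
divisor. It has one component $D_F$ for each irreducible $F$, whose valuation
is the order of vanishing along $F$. The model of a product of arrangements
is the product of the models.
\item If $\A$ is essential, the bundle $\Omega:=\Omega^1_X(\log D)$ is
generated by the forms $\dlog\ell_H$.
\item If moreover $\hat1$ is irreducible, then $Y:=D_{\hat1}$ is projective
and $X$ is the total space of the line bundle $\OO_Y(-1)$ pulled back from
$\PP(V)$. The other $D_F$ are preimages of divisors in $Y$.
\item Let $X_x$ be the model of $\A_x$ in $V$. For $x\leq x'$ the projection
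$X_{x'}\to X_x$ is proper and birational. It is an isomorphism over the
complement in $V$ of the hyperplanes of $\A_{x'}\setminus\A_x$.
\end{enumerate}
We also use the fact that $R\varphi_*\OO=\OO$ for a proper birational
morphism $\varphi$ of smooth complex varieties. Scalar multiplication acts
on $X$, so the cohomology of any bundle built from $\Omega$ and the $D_F$ is
a finitely generated graded $\C[V]$-module. Here $\ell_H$ has degree $1$ and
$\dlog\ell_H$ has degree $0$.

\begin{definition}
$T_\lambda(\A)$ is the degree-$0$ part of $H^0(X,S_\lambda\Omega)$, where
$S_\lambda$ is the Schur functor.
\end{definition}

Besides $\A_n$, we consider the braid arrangement $\Br_n$ in
$\C^n/\C(1,\ldots,1)$, with its action of $S_n$. If the group is ignored,
$\Br_{n+1}$ is the case $r=1$ of $\A_n$. For $r\geq2$, we let $\A_n^\sim$ be
$\A_n$ with the coordinate hyperplanes removed; this is the reflection
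arrangement of $G(r,r,n)$.

The next statement shows that the definition agrees with the description in
the introduction. It is close to the vanishing theorems of \cite{efl,liu}.
We give a direct proof, using the kind of filtration found in \cite{kt}.

\begin{proposition}\label{vanishprop}
Let $X_n$ be the model of $\A_n$. For $p\geq0$, the bundle
$\Omega^{\otimes p}$ on $X_n$ has no higher cohomology, and its sections are
generated over $\C[V]$ by tensor products of forms $\dlog\ell_H$. In
particular no $S_\lambda\Omega$ has higher cohomology.
\end{proposition}
\begin{proof}
Put $A_i=\{z_i\}\cup\{z_i-gz_j\mid j<i,\ g\in G\}$. For $B\subseteq A_i$ let
$\R_B=\sum_{\ell\in B}\OO\ell^{-1}$, a sheaf of rational functions, and let
$\R_i=\R_{A_i}$. We first prove the following by induction on $n$. Each
$\R_i$ is invertible, and for $k_1,\ldots,k_n\geq0$ the sheaf
$\prod_i\R_i^{k_i}$ has no higher cohomology. Moreover its sections are
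generated over $\C[V]$ by the \textbf{monomials}, meaning the products having
$k_i$ factors $\ell^{-1}$ with $\ell\in A_i$, for each $i$.

The case $n=0$ is trivial. By (4) there is a proper birational map
$X_n\to X_{n-1}\times\C$; let $f$ be its first component. Write
$\R'=\prod_{i<n}\R_i^{k_i}$ and $k=k_n$. We prove the claim for $\R'\R_B^k$,
enlarging $B$ from $\{z_n\}$ to $A_n$. For $B=\{z_n\}$ the cohomology is
$H^*(X_{n-1},\R')\otimes z_n^{-k}\C[z_n]$, so the claim holds. We add the
forms $\ell=z_n-gz_i$ in weakly increasing order of $i$. When $\ell$ is about
to be added, the differences $\ell'-\ell$ for $\ell'\in B$ are, up to
scalars, exactly the elements of $A_i$.

Let $W\subseteq X_{n-1}$ be an open set on which $\R_i$ is generated by
$\delta^{-1}$, where $\delta\in A_i$. Choose $\ell''\in B$ with
$\ell''-\ell=c\delta$. The flat $\ell=\delta=0$ lies on three hyperplanes, so
it is irreducible, and $u=\ell/\delta$ is a morphism to $\PP^1$. The
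equations $u=0$ glue to a Cartier divisor $\Sigma$ on $X_n$. Away from
$\Sigma$, the function $\ell''/\ell=1+c/u$ is regular, so
$\R_{B\cup\{\ell\}}=\R_B$. Near $\Sigma$ we have
\begin{equation}\label{congeqn}
\frac{\ell'}{\ell'-\ell}=1+u\,\frac{\delta}{\ell'-\ell}\equiv1\pmod u
\qquad(\ell'\in B),
\end{equation}
so there $\R_B=\OO\delta^{-1}$ and $\R_{B\cup\{\ell\}}=\OO\ell^{-1}$. Hence
$\R_{B\cup\{\ell\}}=\R_B(\Sigma)$, which is invertible.

The map $(f,u)$ from $f^{-1}(W)\cap\{u\neq\infty\}$ to $W\times\C$ is
birational. It is proper, because $z_n=gz_i+u\delta$. Since $\Sigma$ is the
pullback of $W\times\{0\}$, we get $Rf_*\OO_\Sigma=\OO$. Now filter
$\R'\R_{B\cup\{\ell\}}^k$ by the sheaves $\R'\R_B^k(j\Sigma)$ for
$0\leq j\leq k$. For $j\geq1$ the $j$th quotient is
$\ell^{-j}\R'\R_i^{k-j}|_\Sigma$, with cohomology
$H^*(X_{n-1},\R'\R_i^{k-j})$. By induction this vanishes in positive
cohomological degree and is generated by monomials. By \eqref{congeqn}, each
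of these monomials lifts: replace $k-j$ of its factors $(\ell'-\ell)^{-1}$ by
$(\ell')^{-1}$, and multiply by $\ell^{-j}$. The claim follows.

Let $\Omega_i\subseteq\Omega$ be generated by the $\dlog\ell$ with
$\ell\in A_1\cup\cdots\cup A_i$. Where $\delta^{-1}$ generates $\R_i$, every
other $\ell\in A_i$ satisfies
\[ \dlog\ell=(\delta/\ell)\dlog\delta+(1-\delta/\ell)\dlog(\ell-\delta), \]
with $\delta/\ell$ regular and $\dlog(\ell-\delta)\in\Omega_{i-1}$. Taking
one such $\delta$ for each $i$ gives $n$ local generators of $\Omega$, and
hence a local basis. Thus $\dlog\ell\mapsto\ell^{-1}$ is an isomorphism
$\Omega_i/\Omega_{i-1}\cong\R_i$. So $\Omega^{\otimes p}$ has a filtration
whose quotients are products of the $\R_i$, and every monomial lifts to a
tensor product of forms $\dlog\ell$.
\end{proof}

\section{Statement of the results}
We use the Frobenius characteristic $\ch$ of
\cite[Chapter I, Appendix B]{macdonald}, with values in the power series in
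variables $p_i(g)$, for $i\geq1$ and $g\in G$. The type of a cycle is the
product of its matrix entries in the action on $z_1,\ldots,z_n$. The grading
of Section 1 is recorded by a variable $q$. Our coefficients are symmetric
power series in $y_1,y_2,\ldots$ over $\C(q)$. The ``$n$th term'' of a series
is the part belonging to $G\wr S_n$. For symmetric groups we write $p_i$
in place of $p_i(1)$.

Let $f$ be a series in the $p_j$ whose $0$th term vanishes. Define
$p_i(g)\circ f$ by making the substitutions
\[ p_j\mapsto p_{ij}(g^j),\qquad y_a\mapsto y_a^i,\qquad q\mapsto gq^i \]
in $f$, and define $h\circ f$ by replacing each $p_i(g)$ in $h$ with
$p_i(g)\circ f$. This is the right plethystic action of \cite{henderson},
supplemented by the rule for $q$. It is associative, and for trivial $G$ it
is ordinary plethysm. Put
\[ \Exp=\exp\Bigl(\sum_i\frac{p_i}{i}\Bigr),\qquad
\Exp_G=\exp\Bigl(\sum_{i,g}\frac{p_i(g)}{ri}\Bigr). \]
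The non-equivariant specialization $h^\natural$ sends $p_1(1)$ to $x$ and the
other $p_i(g)$ to $0$.

Define symmetric functions $c_k$, for all $k\in\Z$, by
\[ \sum_{k\geq1}c_kq^k=\Exp\circ\frac{qp_1}{1-q}-1,\qquad
\sum_{k\geq0}c_{-k}q^k=1-\Exp\circ\frac{-p_1}{1-q}. \]
Thus $c_k^\natural=\sum_{n\geq1}\binom{k-1}{n-1}x^n/n!$ for every $k$. For
$d\in\Z$ let
\[ \Phi_d=\sum_{i\geq0}(-1)^ie_i(y)\,c_{i+1-d}, \]
where $e_i$ is the elementary symmetric function. The first term of $\Phi_d$
is $\prod_a(1-y_a)\,p_1$, so $\Phi_d$ has a plethystic inverse
$\sigma_d=\Phi_d^{[-1]}$.

Let $\varepsilon$ be the sign of the underlying permutation. For any of our
arrangements $\A$, set
\[ \chi_d(\A)=\sum_\lambda s_\lambda(y)\sum_i(-1)^i\,
\ch\bigl(H^i(X,S_\lambda\Omega\otimes(\det\Omega)^d)\otimes\varepsilon^d\bigr). \]
As $\lambda$ and $d$ vary, every irreducible algebraic representation of
$GL(V)$ is applied to $\Omega$. For $\A_n$ and $\Br_n$ with $d\geq0$, only
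$H^0$ contributes, by Proposition \ref{vanishprop}. In that case, setting
$q=0$ gives the characters of the spaces of logarithmic tensors.

The following three theorems are proved in Section 4.

\begin{theorem}\label{mainthm}
For all $r\geq1$ and $d\in\Z$,
\[ 1+\sum_{n\geq1}\chi_d(\A_n)=\Exp_G\circ\frac{\sigma_d}{1-q}. \]
\end{theorem}

\begin{theorem}\label{braidthm}
For all $d\in\Z$,
\[ p_1+\sum_{n\geq2}\chi_d(\Br_n)
=(1-q)\Bigl(\Exp\circ\frac{\sigma_d}{1-q}\Bigr)
\sum_{j\geq0}q^j\,\Phi_{d+j+1}\circ\sigma_d. \]
At $q=0$ the right-hand side is $(\Exp\cdot\Phi_{d+1})\circ\Phi_d^{[-1]}$.
\end{theorem}

Call a rational function of $q$ \textbf{proper} if it is regular at $0$ and
vanishes at $\infty$. Every rational function $f$ is uniquely the sum of a
Laurent polynomial $[f]_+$ and a proper function. We call a series
\textbf{Laurent} or \textbf{proper} if the coefficient of each monomial in
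the $p_i(g)$ and $y_a$ is so.

\begin{theorem}\label{simthm}
Let $r\geq2$ and $d\in\Z$, and let $\A_1^\sim$ be the empty arrangement in
$\C$. Then
\[ 1+\sum_{n\geq1}\chi_d(\A_n^\sim)
=\Bigl(\Exp_G\circ\frac{\sigma_d}{1-q}\Bigr)
\Bigl[\bigl(1+\chi_d(\A_1^\sim)\bigr)
\Bigl(\Exp_G\circ\frac{-\sigma_d}{1-q}\Bigr)\Bigr]_+. \]
\end{theorem}

To recover Whitney homology, make the specialization
\begin{equation}\label{alteqn}
\textstyle\sum_ay_a^k\mapsto-t^k\qquad(k\geq1),
\end{equation}
which commutes with plethysm. It sends $s_{(1^p)}$ to $(-t)^p$ and all other
$s_\lambda$ to $0$. Then $\Phi_0$ becomes
$t^{-1}(\Exp-1)\circ\frac{tp_1}{1-t}$, so $\sigma_0$ becomes
$(t^{-1}-1)(\Exp-1)^{[-1]}\circ tp_1$. At $q=0$, Theorem \ref{mainthm} is now
Hanlon's formula, in the form \cite[Theorem 5.2]{henderson}.

Diagrams with two columns already have simple answers.

\begin{corollary}
The representation $T_{(2^n)}(\A_n)$ is the permutation representation of
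$G\wr S_n$ on the $G$-stable rooted forests with vertex set
$G\times\{1,\ldots,n\}$. Moreover,
\[ \sum_{p=0}^n\dim T_{(2^p,1^{n-p})}(\A_n)\,(-t)^p
=(1-t)\prod_{i=1}^{n-1}\bigl(1+ir-(1+nr)t\bigr). \]
\end{corollary}
\begin{proof}
At $y=0$ we have $\Phi_2=c_{-1}=p_1/\Exp$, so
$\sigma_2=p_1\cdot(\Exp\circ\sigma_2)$. This is the equation for the species
of rooted trees, and \cite[Theorem 3.2]{henderson} identifies
$\Exp_G\circ\sigma_2$ with the stated permutation representations.

Under \eqref{alteqn}, the series $s=\sigma_1^\natural$ satisfies
$x=e^{ts/(1-t)}-e^{-s}$. Put $e^{-s}=(1-u)^{1-t}$ and $c=(1-t)/r$. Then
$u=x(1-u)^t$ and $e^{s/r}=(1-u)^{-c}$. By Lagrange inversion, the coefficient
of $x^n/n!$ in $e^{s/r}$ is $c\prod_{i=1}^{n-1}(c+i-nt)$. Multiplying by
$r^n$ gives the formula.
\end{proof}

For $m,n\geq1$, consider $n+1$ points $(z_i,w_i^1,\ldots,w_i^m)$ in
$\C^{m+1}$ with the $z_i$ distinct. The \textbf{slope variety}
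$\mathcal{S}_{m,n}$ is the closure of the set of all resulting tuples
$\bigl((w_i^a-w_j^a)/(z_i-z_j)\bigr)_{a,\,i<j}$. Let $\psi(x)$ be the
compositional inverse of the polynomial
\[ \phi(x)=\sum_{k=1}^{m+1}(-1)^{k-1}\binom{m}{k-1}\frac{x^k}{k!}, \]
and let $\psi_{n,k}$ be the coefficient of $x^n/n!$ in $\psi^k/k!$.

\begin{corollary}
The variety $\mathcal{S}_{m,n}$ has rational singularities, so it is normal
and Cohen--Macaulay. The character of $S_{n+1}\times GL_m$ on its coordinate
ring is the $(n+1)$th term of $(\Exp\cdot\Phi_1)\circ\Phi_0^{[-1]}$, taken in
the variables $y_1,\ldots,y_m$. Its degree is $\psi_{n,1}$, and its Hilbert
series is
\[ \frac{\sum_{k=1}^n\psi_{n,k}\,t^{n-k}(1-t)^{k-1}}{(1-t)^{(m+1)n-1}}. \]
\end{corollary}
\begin{proof}
Let $E$ have basis $v_1,\ldots,v_m$, and identify $w_i^a$ with
$dz_i\otimes v_a$. The slopes become the sections
$\dlog(z_i-z_j)\otimes v_a$ on the model of $\Br_{n+1}$. By Proposition
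\ref{vanishprop}, the ring they generate is
\[ H^0(X,\Sym(\Omega\otimes E))_0=H^0(Y,\Sym(\Omega|_Y\otimes E)). \]
Its character is given by the Cauchy formula and Theorem \ref{braidthm}.

The total space of $(\Omega|_Y\otimes E)^*$ is smooth of dimension
$(m+1)n-1$. It maps properly onto $\mathcal{S}_{m,n}$, since the slopes
generate $\Omega|_Y\otimes E$. The map is birational, since the slopes
determine a general configuration up to translation and scaling. The direct
image of $\OO$ is $\OO$ by the previous paragraph, and the higher direct
images vanish by Proposition \ref{vanishprop}. So the singularities are
rational.

When $y_1=\cdots=y_m=t$, we have
$\Phi_0^\natural=t^{-1}(1-t)^{m+1}\phi(tx/(1-t))$. Therefore
$\sigma_0^\natural=t^{-1}(1-t)\,\psi(tx/(1-t)^{m+1})$. By Theorem
\ref{mainthm} with $r=1$, the Hilbert series is the coefficient of $x^n/n!$
in $\exp\sigma_0^\natural$. The degree is the value of the numerator at $t=1$.
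\end{proof}

For $m=1$ the degree is $1\cdot3\cdots(2n-3)$, as in \cite{martin}. For
$3,4,5,6$ points in three-dimensional space, the degrees are $2,11,100,1270$.

We can also restore the full symmetry of the moduli space. For a rational
function $f$ of $q$, let $\langle f\rangle_j$ be the coefficient of $q^j$ in
its expansion at $\infty$ minus the coefficient of $q^j$ in its expansion at
$0$.

\begin{corollary}
Let $n\geq3$, and let $\overline\Omega$ be the logarithmic cotangent bundle
of $\Mbar_{0,n}$, with determinant $\kappa$. For $d\geq0$,
\begin{multline*}
\sum_\lambda s_\lambda(y)\,\ch_{S_n}\bigl(H^0(\Mbar_{0,n},
S_\lambda\overline\Omega\otimes\kappa^d)\otimes\varepsilon^d\bigr)\\
=-\prod_a(1-y_a)\sum_{i\geq0}(-1)^ie_i(y)\,
\langle\chi_d(\Br_n)\rangle_{i-d}.
\end{multline*}
At $y=0$ this is the character of the $d$th piece of the log canonical ring,
twisted by $\varepsilon^d$.
\end{corollary}
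\begin{proof}
For $\Br_n$ we have $Y=\Mbar_{0,n+1}$, and $\OO_Y(1)$ is the relative log
canonical bundle of the forgetful map $\pi:Y\to\Mbar_{0,n}$ (see
\cite[Section 2]{kt}). Thus $\Omega|_Y$ has an equivariant filtration with
quotients $\pi^*\overline\Omega$, $\OO(1)$ and $\OO$. By Lemma
\ref{degreelemma} below, $-\langle\chi_d(\Br_n)\rangle_j$ is the Euler
characteristic on $Y$ with an extra twist by $\OO(j)$, for every $j\in\Z$.
The factors $\prod_a(1-y_a)$ and $\sum_i(-1)^ie_i(y)\OO(i-d)$ remove the
contributions of $\OO$ and $\OO(1)$. Since $R\pi_*\OO=\OO$, the formula holds
for Euler characteristics. There is no higher cohomology, by Proposition
\ref{vanishprop}, because $\overline\Omega$ is a direct summand of the bundle
$\Omega|_Y$ for $\Br_{n-1}$. (Any $\dlog\ell_H$ splits the residue map
$\Omega|_Y\to\OO$.)
\end{proof}

\section{M\"obius inversion for coherent cohomology}
Let $\A$ be any arrangement, preserved by a finite group
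$\Gamma\subset GL(V)$. Fix $\lambda$, and fix a $\Gamma$-invariant
integer-valued function $w$ on the irreducible flats. On $X_x$ put
\[ \E_x=S_\lambda\Omega\otimes\OO\Bigl(-\sum_{F\leq x}w(F)D_F\Bigr). \]
If $\gamma\in\Gamma$ fixes $x$, let $Z_x(\gamma)\in\C(q)$ be the alternating
sum of its graded traces on the groups $H^i(X_x,\E_x)$. The product
$\det(1-q\gamma\mid V^*)\,Z_x(\gamma)$ is a Laurent polynomial. Define
\begin{equation}\label{mobiuseqn}
C_x(\gamma)=\sum_{x'\in L^\gamma,\ x'\leq x}\mu_{L^\gamma}(x',x)\,
Z_{x'}(\gamma),\quad\text{so that}\quad
Z_{\hat1}(\gamma)=\sum_{x\in L^\gamma}C_x(\gamma).
\end{equation}
The Whitney homology method rests on the vanishing of a sum over the poset.
Here the corresponding sum need not vanish, but almost all of its poles
cancel.

\begin{theorem}\label{localthm}
Let $T\subseteq V$ be the subspace $\hat1$. Then
$\det(1-q\gamma\mid T^*)\,C_{\hat1}(\gamma)$ is a Laurent polynomial in $q$.
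\end{theorem}
\begin{proof}
Scale the $\ell_H$ so that $\Gamma$ permutes their $|\Gamma|$th powers. Let
$N$ be a positive multiple of $|\Gamma|$, and put
$f_x=\prod_{H\in\A_x}\ell_H^N$. Regard the pullback of $\E_x$ to $X$ as a
sheaf of rational tensors, and let $\G_x$ be $f_x^{-1}$ times this sheaf. For
$x\leq x'$, the pullbacks of $\E_x$ and $\E_{x'}$ agree away from the zeros
of $f_{x'}/f_x$, by (4). So for all large $N$ we have $\G_x\subseteq\G_{x'}$,
with equality away from those zeros.

Form the equivariant complex of sheaves on $X$ with terms
\[ K_k=\bigoplus_{x_0<x_1<\cdots<x_k=\hat1}\G_{x_0}, \]
whose differential is the alternating sum of the omissions of
$x_0,\ldots,x_{k-1}$. We claim that $K$ is exact over $V\setminus T$.

Take $v\notin T$, and let $\rho\neq\hat1$ be the intersection of the
hyperplanes through $v$. Over a neighbourhood of $v$ we have
$\G_x=\G_{x\wedge\rho}$ for all $x$. Filter $K$ by the rank of
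$x_0\wedge\rho$. The associated graded complex has one summand for each
$z\leq\rho$, namely $\G_z$ tensored with a complex of vector spaces. For
$z=\rho$, that complex is, up to shift, the augmented chain complex of the
poset $[\rho,\hat1)$, which is a cone. For $z<\rho$, it is, up to shift, the
relative chain complex of the pair
\[ \bigl([z,\hat1),\ \{x<\hat1\mid x\wedge\rho>z\}\bigr). \]
The first poset is a cone. The second deformation retracts onto the cone
$(z,\rho]$ by the map $x\mapsto x\wedge\rho$. So every summand is exact,
which proves the claim.

The hypercohomology of $K$ is therefore a finitely generated graded
$\C[V]$-module supported on $T$. It has a finite equivariant filtration by
$\C[T]$-modules, so its graded traces become Laurent polynomials when
multiplied by $\det(1-q\gamma\mid T^*)$. We can also compute their
alternating sum from the terms of $K$. Only the chains fixed by $\gamma$
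contribute, and pullback from $X_x$ to $X$ preserves cohomology. Hence
\begin{equation}\label{Neqn}
\det(1-q\gamma\mid T^*)\sum_{x\in L^\gamma}
\mu_{L^\gamma}(x,\hat1)\,q^{-N|\A_x|}Z_x(\gamma)
\end{equation}
is a Laurent polynomial for all large multiples $N$ of $|\Gamma|$.

It remains to set $N=0$. Any pole $\zeta\neq0,\infty$ of a function
$Z_x(\gamma)$ satisfies $\zeta^{|\Gamma|}=1$. Put $q=\zeta e^h$, so that
$q^{-N}=e^{-Nh}$. Each coefficient of the polar part of \eqref{Neqn} at $h=0$
is then a polynomial in $N$. It has infinitely many zeros, so it also
vanishes at $N=0$.
\end{proof}

The theorem determines $Z_{\hat1}$ from smaller flats up to a Laurent
polynomial, when $\A$ is essential. The next lemma removes this ambiguity.

\begin{lemma}\label{degreelemma}
Suppose that $\A$ is essential and $\hat1$ is irreducible. Let $\E'$ be the
restriction to $Y$ of
$S_\lambda\Omega\otimes\OO(-\sum_{F\neq\hat1}w(F)D_F)$, and let $b(j)$ be the
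alternating trace of $\gamma$ on $H^*(Y,\E'(j))$. Then
\[ Z_{\hat1}(\gamma)=\sum_{j\geq w(\hat1)}b(j)\,q^j. \]
Moreover $q^{-w(\hat1)}Z_{\hat1}(\gamma)$ is proper, and
$b(j)=-\langle Z_{\hat1}(\gamma)\rangle_j$ for all $j\in\Z$.
\end{lemma}
\begin{proof}
We use (3). Locally over $Y$, the bundle $\Omega$ has a basis of degree $0$,
consisting of logarithmic forms on $Y$ and $\dlog$ of a fibre coordinate. So
$\E_{\hat1}$ is the pullback of $\E'$ twisted by $-w(\hat1)Y$, and pushing
forward to $Y$ gives the first formula. By the holomorphic Lefschetz formula,
$b(j)$ is a quasi-polynomial on all of $\Z$. The remaining statements hold
for the generating function of any quasi-polynomial.
\end{proof}

Now let $w$ take the value $a_s$ on the flats
$g_1z_{i_1}=\cdots=g_sz_{i_s}$ ($s\geq2$), and the value $b_s$ on the flats
$z_{i_1}=\cdots=z_{i_s}=0$ ($s\geq1$). These are all the irreducible flats of
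$\A_n$. From now on we sum over $\lambda$ with weights $s_\lambda(y)$. By the
Cauchy formula, this replaces $S_\lambda\Omega$ with $\Sym(\Omega\otimes E)$,
where a torus acts on $E$ with weights $y_a$.

Let $Z^G$ be $1$ plus the sum over $n\geq1$ of the characteristics of the
class functions $Z_{\hat1}$ for $\A_n$. Define $Z$ in the same way for the
braid arrangements in $\C^n$, using the weights $a_s$. Each of these is the
product of $\Br_n$ and the empty arrangement in $\C$, and the latter
contributes the factor
\[ \theta=\frac1{(1-q)\prod_a(1-qy_a)}. \]

\begin{proposition}\label{factorprop}
There are series $C$ and $P$, with $(1-q)C$ and $P$ Laurent, such that
\[ Z=\Exp\circ C,\qquad Z^G=P\cdot(\Exp_G\circ C). \]
\end{proposition}
\begin{proof}
Let $C$ be the sum of the characteristics of the functions $C_{\hat1}$ for
the braid arrangements in $\C^n$, $n\geq1$. Let $P$ be $1$ plus the
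corresponding sum for the $\A_n$. Theorem \ref{localthm} gives the Laurent
properties. By the Hopf trace formula, each $C_{\hat1}$ is a graded virtual
character.

A flat $x$ of $\A_n$ consists of a set $J$ of vanishing coordinates and a
partition of the other coordinates into blocks, on each of which the
coordinates agree up to given elements of $G$. The arrangement $\A_x$ is the
product of $\A_{|J|}$ and a braid arrangement in $\C^s$ for each block of
size $s$. The model $X_x$ and its bundle factor accordingly.

Suppose that $\gamma$ fixes $x$. By the K\"unneth formula, $Z_x(\gamma)$ is a
product over the cycles of $\gamma$ on these factors. A cycle of length $i$
contributes the value at $\gamma^i$ for one of its factors, with $q$ and
$y_a$ raised to the $i$th power. The poset $[\hat0,x]^\gamma$ is a product
over the same cycles, and $Z_{x'}(\gamma)$ factors in the same way for each
$x'$ in it. So $C_x(\gamma)$ obeys the same product rule.

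This product rule is the rule for traces on a product and a substitution of
species \cite[Theorem 3.3]{henderson}. Thus \eqref{mobiuseqn} says that $Z^G$
is $P$ times the series for sets of blocks, each block carrying its term of
$C$. A block of size $s$ has stabilizer $G\times S_s$ in $G\wr S_s$, where
$g\in G$ acts as a scalar, and hence by $g^j$ in degree $j$. So the series
for one block is $\frac1r\sum_gp_1(g)\circ C$, and the series for sets of
blocks is
\[ \exp\Bigl(\sum_{i,g}\frac{p_i(g)\circ C}{ri}\Bigr)=\Exp_G\circ C. \]
The same argument, with $G$ trivial and $J$ absent, gives $Z=\Exp\circ C$.
\end{proof}

Series of the form $\Exp\circ C$ with $(1-q)C$ Laurent have appeared before.
They are the admissible series of Kontsevich and Soibelman \cite{ks}, and
they occur in Givental's description \cite{givental} of the
permutation-equivariant $K$-theory of the cotangent lines on $\Mbar_{0,n}$.
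The separation of the pole in \eqref{spliteqn} below follows that
description.

\section{Proof of the results}
The form $dz_1\wedge\cdots\wedge dz_n$, as a section of $\det\Omega$,
vanishes to order $\rk F$ along $D_F$. So we take $w(F)=-d\,\rk F$. The $d$th
power of this form transforms like $\varepsilon^d(z_1\cdots z_n)^d$, and
tensoring with $(z_1\cdots z_n)^d$ amounts to composing on the right with
$q^dp_1$. Therefore
\begin{align}
Z^G\circ q^dp_1&=1+\sum_{n\geq1}\chi_d(\A_n),\label{dowlingeqn}\\
Z\circ q^dp_1&=1+q^d\theta\Bigl(p_1+\sum_{n\geq2}\chi_d(\Br_n)\Bigr).
\label{braideqn}
\end{align}
By Lemma \ref{degreelemma}, all the $\chi_d(\A_n)$ and $\chi_d(\Br_n)$ are
proper. Since $(1-q)C$ is Laurent, we can write
\begin{equation}\label{spliteqn}
C\circ q^dp_1=\frac{\sigma}{1-q}+(\text{a Laurent series}),
\end{equation}
where $\sigma$ does not involve $q$. Both $\Exp$ and $\Exp_G$ turn sums into
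products and Laurent series into Laurent series.

\begin{proof}[Proof of Theorem \ref{braidthm}]
Put
\[ B=\Exp\circ\frac{-\sigma}{1-q},\qquad
U=\frac1{1-q}\Bigl(p_1+\sum_{n\geq2}\chi_d(\Br_n)\Bigr). \]
Both are regular at $q=0$. At $q=\infty$ we have $B=1+O(q^{-1})$ and
$U=-p_1q^{-1}+O(q^{-2})$. Hence
\begin{equation}\label{BUeqn}
\langle BU\rangle_{-1}=-p_1,\qquad
BU=-\sum_{j\geq0}\langle BU\rangle_j\,q^j.
\end{equation}
Since $-1/(1-q)=q^{-1}/(1-q^{-1})$, the definition of the $c_k$ says that
$\langle B\rangle_{-k}=c_k\circ\sigma$ for all $k\in\Z$.

By Proposition \ref{factorprop} and \eqref{spliteqn}, the series
$B\cdot(Z\circ q^dp_1)$ is Laurent. Multiplying it by
$q^{-d}\prod_a(1-qy_a)$ and using \eqref{braideqn}, we find that
\[ \sum_{i\geq0}(-1)^ie_i(y)\,q^{i-d}B+BU \]
is Laurent. It is therefore annihilated by every $\langle\ \rangle_j$, so
\[ -\langle BU\rangle_j=\sum_{i\geq0}(-1)^ie_i(y)\,c_{i-d-j}\circ\sigma
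=\Phi_{d+j+1}\circ\sigma. \]
For $j=-1$, this and \eqref{BUeqn} give $\Phi_d\circ\sigma=p_1$. Thus
$\sigma=\sigma_d$. For $j\geq0$ they give
$BU=\sum_{j\geq0}q^j\,\Phi_{d+j+1}\circ\sigma_d$, which is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $B_G=\Exp_G\circ\frac{-\sigma_d}{1-q}$, and note that $B_G-1$ is proper.
We have just seen that $\sigma=\sigma_d$. So Proposition \ref{factorprop},
\eqref{dowlingeqn} and \eqref{spliteqn} show that
\[ B_G\cdot\Bigl(1+\sum_{n\geq1}\chi_d(\A_n)\Bigr) \]
is Laurent. It is also $1$ plus a proper series, so it equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simthm}]
The flats of $\A_n^\sim$ are those of $\A_n$ with $|J|\neq1$. The proof of
Proposition \ref{factorprop} applies to them, with $w=-d\,\rk$, the same $C$
and a different $P$. So $B_G\cdot(1+\sum_{n\geq1}\chi_d(\A_n^\sim))$ is
Laurent.

For $n\geq2$ the series $\chi_d(\A_n^\sim)$ is proper. This is Lemma
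\ref{degreelemma}, unless $r=n=2$. In that case the arrangement is a product
of two of rank one, and we combine the lemma with the K\"unneth formula.
Applying $[\ ]_+$ to the Laurent series above therefore leaves only
$[B_G\cdot(1+\chi_d(\A_1^\sim))]_+$.
\end{proof}

\section{Line bundles and Milnor fibres}
The closed formulae came from taking $w$ proportional to the rank. For
arbitrary weights $a_s$ and $b_s$, the same two constraints give a recursion.

\begin{theorem}\label{recursionthm}
The series $Z=\Exp\circ C$ and $Z^G=P\cdot(\Exp_G\circ C)$ are uniquely
determined by the following conditions.
\begin{enumerate}
\item $(1-q)C$ and $P$ are Laurent, $C$ begins with $\theta p_1$, and $P$
begins with $1$.
\item For $n\geq2$, the $n$th term of $Z$ is $q^{a_n}\theta$ times a proper
series.
\item For $n\geq1$, the $n$th term of $Z^G$ is $q^{b_n}$ times a proper
series.
\end{enumerate}
\end{theorem}
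\begin{proof}
The conditions hold by Proposition \ref{factorprop} and Lemma
\ref{degreelemma}. Write the $n$th terms of $Z$ and $Z^G$ as $C_n+R_n$ and
$P_n+R'_n$. Here $R_n$ involves only $C_1,\ldots,C_{n-1}$, and $R'_n$
involves only $C$ and $P_0,\ldots,P_{n-1}$. Since $C_n/\theta$ is Laurent,
the conditions force
\[ C_n=-q^{a_n}\theta\,[q^{-a_n}R_n/\theta]_+,\qquad
P_n=-q^{b_n}[q^{-b_n}R'_n]_+.\qedhere \]
\end{proof}

As an application, fix integers $u,v\geq1$ and consider the invariant
polynomial
\[ Q=\prod_iz_i^{ru}\prod_{i<j}(z_i^r-z_j^r)^{2v}, \]
of degree $\nu$ say, with Milnor fibre $\mathcal{F}=Q^{-1}(1)$. When $ru=2v$,
this is a disjoint union of copies of the Milnor fibre of the reduced
arrangement. For $0\leq k<\nu$, let $H^j(\mathcal{F})_k$ be the eigenspace on
which the $\nu$th roots of unity act as they do on polynomials of degree $k$.
Write $\mathrm{Gr}^p$ for the graded pieces of the Hodge filtration.

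\begin{corollary}
In Theorem \ref{recursionthm}, take
\[ a_s=\Bigl\lceil\frac k\nu\,vs(s-1)\Bigr\rceil,\qquad
b_s=\Bigl\lceil\frac k\nu\,rs\bigl(u+v(s-1)\bigr)\Bigr\rceil, \]
and make the specialization \eqref{alteqn}. Then the coefficient of $q^k$ in
the $n$th term of $Z^G$ is
\[ (1-t)\sum_{p,j}(-1)^jt^p\,\ch\bigl(\mathrm{Gr}^pH^j(\mathcal{F})_k\bigr). \]
\end{corollary}
\begin{proof}
The variety $\mathcal{F}$ is a cyclic \'etale cover of $\PP(M)\subseteq Y$.
Consider the direct image on $Y$ of the structure sheaf of the normalization
of $Y$ in $\mathcal{F}$, and let $\mathcal{L}_k$ be its $k$th eigensheaf. The
Hodge theory of cyclic covers (see \cite{ev,bs}) gives natural isomorphisms
\[ \mathrm{Gr}^pH^{p+i}(\mathcal{F})_k\cong
H^i(Y,\Omega_Y^p(\log)\otimes\mathcal{L}_k). \]
The local sections of $\mathcal{L}_k$ are the functions $fQ^{-k/\nu}$ with
$f$ homogeneous of degree $k$ and
$\mathrm{ord}_Ff\geq\frac k\nu\,\mathrm{ord}_FQ$ along each $D_F$. Our
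weights are exactly $w(F)=\lceil\frac k\nu\,\mathrm{ord}_FQ\rceil$. So
$w(\hat1)=k$ and $\mathcal{L}_k=\OO(k)(-\sum_{F\neq\hat1}w(F)D_F)$. Finally
$\Omega|_Y$ is an extension of $\OO$ by $\Omega^1_Y(\log)$, which accounts
for the factor $1-t$. Now apply Lemma \ref{degreelemma}.
\end{proof}

The same proof, with $Z/\theta$ in place of $Z^G$, treats the discriminant
$\prod_{i<j}(z_i-z_j)^2$ with its action of $S_n$. Without the group action,
these alternating sums were shown to be combinatorial by Budur and Saito
\cite{bs}. For an eigenvalue whose cohomology lies in a single degree, they
give the character of each $\mathrm{Gr}^p$. In general they do not separate
the cohomological degrees, and we do not determine the Betti numbers of
$\mathcal{F}$.

\end{document}
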